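\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{The largest integer distance sets are collinear:\\
size bounds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

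\begin{document}
\maketitle

\begin{abstract}
For every integer $d\geq2$, we prove that a non-collinear subset of
$\mathbb R^d$ with integer distances and diameter at most $N$ has at most
$N^{1/7}(\log N)^{O_d(1)}$ points.  It follows that, for large $X$, the
maximum size of an integer distance set in a ball of radius $X$ is exactly
$\lfloor2X\rfloor+1$.  This solves a problem of Goenka and Moore.  The
proof turns on curves whose squared chord length is a perfect square, the
mechanism behind Qiu's infinite rational distance sets.  We show that such
curves carry all but polylogarithmically many points of any integer
distance set.  Positivity of the Euclidean metric forces their genus to be
even, and forces those of small degree to be rational.  We also prove that
an irreducible curve in $\mathbb R^d$ containing an infinite rational
distance set is a rational curve of this kind, and that the uniform Mordell
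conjecture reduces our exponent from $1/7$ to $o(1)$.
\end{abstract}

\medskip
\noindent\textit{2020 Mathematics Subject Classification.}
Primary 52C10; Secondary 11D45, 14P25.

\smallskip
\noindent\textit{Keywords.}
Integer distance sets, minimum diameter, determinant method, real algebraic
curves, Chebyshev squares.

\section{Introduction}

A set $S\subset\R^d$ is an \emph{integer distance set} if $\norm{x-y}\in\Z$
for all $x,y\in S$.  Consecutive integers on a line form such a set with
$\lfloor N\rfloor+1$ points and diameter at most $N$.  Off a line the
condition is far more restrictive.  Anning and Erd\H{o}s proved that a
non-collinear integer distance set is finite \cite{AE}, and the largest
known examples of diameter $N$ have $N^{c/\log\log N}$ points \cite{HKM};
see \cite[Section~5.11]{BMP} for the history.  In the plane, Solymosi
obtained the upper bound $O(N)$ \cite{Sol}, and Greenfeld, Iliopoulou and
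Peluse improved it to $N^{O(1/\log\log N)}$ for non-collinear sets
\cite{GIP}.

In higher dimensions the published bounds are not even linear.  An integer
distance set of diameter $N$ determines at most $N$ distances, so estimates
for distinct distances, such as that of Solymosi and Vu \cite{SV}, apply.
The recent optimal estimate \cite{OAI} gives $O_d(N^{d/2})$ points for
$d\geq3$.  Eppstein proved the bound $O_d(N_0^d)$, where $N_0$ is the
diameter of any nondegenerate $d$-simplex in the set \cite{Epp}.  Goenka
and Moore posed the problem of finding the largest size of an integer
distance set in a ball of radius $X$ in $\R^d$
\cite[Section~4]{GM}.  They observed that a superlinear example, in any one
dimension, would answer a question of Erd\H{o}s and S\'ark\"ozy on sets
avoiding near-integer distances.

We determine this maximum exactly for large $X$.

\begin{theorem}\label{thm:extremal}
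Let $d\geq2$, and let $N$ be sufficiently large in terms of $d$.  An integer
distance set in $\R^d$ of diameter at most $N$ has at most
$\lfloor N\rfloor+1$ points, with equality only for points at unit spacing
on a line.  In particular, for large $X$, the largest integer distance sets
in a closed ball of radius $X$ have $\lfloor2X\rfloor+1$ points.
\end{theorem}

The statement is clear for collinear sets.  For all other sets it follows
from a much stronger bound, whose exponent does not depend on the dimension.

\begin{theorem}[Non-collinear sets]\label{thm:main}
For every $d\geq2$ there is a constant $C_d$ such that, for large $N$, every
non-collinear integer distance set $S\subset\R^d$ of diameter at most $N$
satisfies
\[
 |S|\leq N^{1/7}(\log N)^{C_d}.
\]
\end{theorem}

Thus $n$ non-collinear points with integer distances have diameter at least
$n^7/(\log n)^{O_d(1)}$.  For $d\geq3$, the lower bound supplied by distinct
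distances has order $n^{2/d}$.

The obstacle to extending the planar theory is that lines and circles are
no longer the only exceptional curves.  Qiu constructed curves spanning
$\R^d$, for every $d$, that contain infinite rational distance sets
\cite{Qiu}.  The idea is to make the squared chord length a perfect square
identically, by means of identities such as
\[
 4\sin^22\theta+\sin^23\theta=(2\sin\theta+\sin3\theta)^2 .
\]
Positivity of the weights on the left makes the resulting metric Euclidean.
We take this mechanism as a definition.  Put $Q(x)=x_1^2+\dots+x_d^2$ for
$x\in\C^d$.

\begin{definition}\label{def:square}
Let $C\subset\C^d$ be an irreducible algebraic curve with infinitely many
real points.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C$ is a \emph{square-chord curve} if there are rational functions
$g$ on $C$ and $h$ on $C\times C$ such that
\[
 Q(x-y)=g(x)g(y)h(x,y)^2\qquad(x,y\in C).
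\]
\item The \emph{lifted degree} of $C$ is the degree of the curve
$\{(x,Q(x)):x\in C\}$ in $\C^{d+1}$.
\end{enumerate}
\end{definition}

Lines, circles and Qiu's curves are square-chord curves.  The next theorem
says that this mechanism accounts for almost all points of every large
integer distance set.

\begin{theorem}[Covering theorem]\label{thm:cover}
Let $S\subset\R^d$ be an integer distance set of diameter at most $N$, where
$N$ is large.  Then all but $(\log N)^{O_d(1)}$ points of $S$ lie on a union
of square-chord curves of total degree $(\log N)^{O_d(1)}$.
\end{theorem}

Having a square root is an algebraic condition, while being Euclidean is a
condition of positivity.  Together they restrict the curve severely.

\begin{theorem}[Genus and degree]\label{thm:genus}
A square-chord curve has even geometric genus, and its lifted degree is
twice an odd integer.  If the genus is positive, then the lifted degree is
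at least $14$.
\end{theorem}

The exponent in Theorem~\ref{thm:main} is $2/14$.  Genus two and lifted
degree $14$ do occur together, in $\R^{11}$; see
Proposition~\ref{prop:genus-two}.  We do not expect the exponent $1/7$ to be
optimal, and we do not determine the true order for non-collinear sets.
Since genus one is excluded, however, the exponent can be removed under a
standard conjecture, which Caporaso, Harris and Mazur deduced from Lang's
conjecture \cite{CHM}.

\begin{theorem}[Conditional refinement]\label{thm:conditional}
Assume that, for each $g\geq2$, the number of rational points on a smooth
projective geometrically irreducible curve of genus $g$ over $\Q$ is bounded
in terms of $g$.  Then the bound in Theorem~\ref{thm:main} can be replaced
by $N^{o(1)}$, for every fixed $d$.
\end{theorem}

Solymosi and de Zeeuw proved that lines and circles are the only irreducible
plane curves containing infinite rational distance sets \cite{SdZ}.  Our
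results give an unconditional counterpart in every dimension.

\begin{corollary}\label{cor:infinite}
If an irreducible algebraic curve contains an infinite subset of $\R^d$ with
rational pairwise distances, then it is a square-chord curve of genus zero.
\end{corollary}

\subsection*{Outline of the proof}

There are three steps.  First, we fix about $\log\log N$ points of $S$ and
regard the distances to them as functions on a variety.  If their squares
are independent modulo squares, a determinant argument cuts the variety down
to one of smaller dimension.  The use of this many anchors is due to
Greenfeld, Iliopoulou and Peluse \cite{GIP}; our determinant is an
archimedean one in the manner of Bombieri and Pila \cite{BP}.  The process
stops only at points and square-chord curves.  Second, the square root of
the chord function is a skew form, and its square has Lorentzian signature.
Comparing these two structures gives Theorem~\ref{thm:genus}.  Third, we
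count integer points, using the Bombieri--Pila bound in large degree and a
divisor bound on rational curves.

Section~\ref{sec:chords} studies the chord function and proves
Theorem~\ref{thm:genus}.  Section~\ref{sec:cover} proves
Theorem~\ref{thm:cover}, and Section~\ref{sec:count} proves
Theorems~\ref{thm:main} and~\ref{thm:conditional}.
Section~\ref{sec:consequences} contains Corollary~\ref{cor:infinite} and
large examples on harmonic curves.  The last section constructs a curve of
genus two and describes what remains open.

\section{Squared chords, square roots, and positivity}\label{sec:chords}

Varieties are taken over $\C$, and a variety is called \emph{real} if it is
stable under complex conjugation.  We write $f_p(x)=Q(x-p)$.  Three standard
facts will be used for irreducible affine varieties $V,V'$, where
$\delta=\deg V$.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item The degrees of the components of $V\cap V'$ have sum at most
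$\delta\deg V'$.
\item $V$ is the common zero set of polynomials of degree at most $\delta$.
\item Some polynomial of degree at most $\delta$ vanishes on the singular
locus of $V$ but not on $V$.
\end{enumerate}
For (D1) and (D2), see \cite{Heintz}.  For (D3), project $V$ finitely and
birationally onto a hypersurface.  The projection is an isomorphism above
the smooth locus of the image, so a partial derivative of the defining
polynomial will do.  In particular, a curve of degree $\delta$ has at most
$\delta^2$ singular points.  Its genus is also at most $\delta^2$.

\subsection{The chord section}

On $\C^{d+2}$, with coordinates $(\xi_0,\xi,\xi_\infty)$ and $\xi\in\C^d$,
consider the symmetric bilinear form
\[
 B\bigl((\xi_0,\xi,\xi_\infty),(\xi'_0,\xi',\xi'_\infty)\bigr)
 =\xi_0\xi'_\infty+\xi_\infty\xi'_0-2\,\xi\cdot\xi'.
\]
For $\hat x=(1,x,Q(x))$ we have $B(\hat x,\hat y)=Q(x-y)$.  The form has
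signature $(1,d+1)$ on $\R^{d+2}$.  Hence a real totally isotropic subspace
has dimension at most one, and a real subspace containing a vector of
positive square is nondegenerate.

For the rest of this section, $C$ is an irreducible curve with infinitely
many real points; in particular, $C$ is real.  Let $\Gamma$ be its smooth
projective model, $g$ its genus and $a$ its lifted degree, so that
$\deg C\leq a\leq2\deg C$.  The map $x\mapsto\hat x$ extends to a morphism
$X:\Gamma\to\PP^{d+1}$ that is birational onto its image.  Its coordinates
are real sections of a line bundle $A$ of degree $a$.  The zeros of the
first coordinate $e$ are the places of $C$ at infinity.  Define the
\emph{chord section} of $A\boxtimes A$ by
\begin{equation}\label{eq:F}
 F(s,t)=B(X(s),X(t))=Q(x(s)-x(t))\,e(s)e(t).
\end{equation}

\begin{lemma}\label{lem:F}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
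\item $B$ is nondegenerate on the span of $X(\Gamma)$.  Consequently
$F(s,\cdot)\not\equiv0$ for every $s$, and $F(s,\cdot)$ determines the
point $X(s)$.
\item If $s\in\Gamma(\R)$ lies above a smooth point of $C$, then $s$ is the
only real zero of $F(s,\cdot)$, and its order is two.
\item $F(t,\bar t)\neq0$ for all but finitely many non-real $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The span is real.  For distinct real $x,y\in C$ it contains
$\hat x+\hat y$, whose square is $2\norm{x-y}^2>0$.  This proves (i).

If $t$ is a real zero of $F(s,\cdot)$, then $X(s)$ and $X(t)$ span a real
totally isotropic subspace.  Hence $X(t)=X(s)$, and smoothness gives $t=s$.
In a real local parameter,
\[
 Q(x(t)-x(s))=\norm{x'(s)}^2(t-s)^2+O((t-s)^3),\qquad x'(s)\neq0,
\]
which proves (ii).

If $F(t,\bar t)=0$, then the real and imaginary parts of a vector
representing $X(t)$ span a totally isotropic subspace.  Thus
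$X(t)=X(\bar t)$.  As $X$ is birational onto its image, this happens for
only finitely many $t\neq\bar t$.
\end{proof}

\begin{lemma}\label{lem:root}
The curve $C$ is a square-chord curve if and only if every component of
$\dv F$ has even multiplicity.  In that case there are a real line bundle
$L$ with $L^{2}\cong A$ and a real section $P$ of $L\boxtimes L$ such that
\[
 F=P^2,\qquad P(t,s)=-P(s,t).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:F}(i) and symmetry, $\dv F$ contains no fiber of either
projection.  The identity in Definition~\ref{def:square} therefore forces
all multiplicities to be even.

Conversely, let $\dv F=2Z$, and let $Z_s$ be the restriction of $Z$ to
$\{s\}\times\Gamma$.  The class of $Z_s$ varies continuously in the finite
set of square roots of $A$, so it is constant.  Put $L=\mathcal O(Z_{s_0})$
for some real $s_0$.  The seesaw principle and the symmetry of $Z$ give
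$\mathcal O(Z)\cong L\boxtimes L$.  Since $Z$ is real, it is the divisor of
a real section $P$, and $F=cP^2$ with $c\in\R^\times$.

Take $s$ as in Lemma~\ref{lem:F}(ii).  By \eqref{eq:F}, $F$ is nonnegative
at real points near $(s,s)$, in the trivialization induced by a real local
generator of $L$.  Hence $c>0$, and we may take $c=1$.  The symmetry of $F$
gives $P(t,s)=\pm P(s,t)$.  A symmetric function that vanishes on the
diagonal vanishes there to order at least two, whereas $P(s,\cdot)$ has a
simple zero at $s$.  The sign is therefore negative.

Finally, for a nonzero rational section $\ell$ of $L$,
Definition~\ref{def:square} holds with the functions $\ell^2/e$ and
$P/(\ell\boxtimes\ell)$.
\end{proof}

\subsection{Genus and degree of square-chord curves}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Take $L$ and $P$ from Lemma~\ref{lem:root} and put $n=\deg L$, so that
$a=2n$.  For all but finitely many real $s$, the real section $P(s,\cdot)$
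has a simple zero at $s$ and no other real zero.  Its remaining zeros occur
in conjugate pairs, so $n$ is odd.

\medskip\noindent\emph{The genus is even.}
The set $\Gamma(\R)$ is a nonempty disjoint union of circles.  Suppose that
there are two of them, and choose a point $s_1$ on one and a point $s_2$ on
the other, both as in Lemma~\ref{lem:F}(ii).  On the first circle, the real
rational function $P(s_1,\cdot)/P(s_2,\cdot)$ has one simple zero and no
other zero or pole.  It would change sign exactly once around that circle,
which is impossible.  Thus $\Gamma(\R)$ is a single circle.

Let $\ell$ be a nonzero real rational section of $L$, put
$p=P/(\ell\boxtimes\ell)$, and define
\[
 u(t)=i\,p(t,\bar t).
\]
Since $p$ is real and skew, $u$ is real-valued and $u(\bar t)=-u(t)$.  By
Lemma~\ref{lem:F}(iii), $u$ is continuous and nonzero outside $\Gamma(\R)$
and a finite set.  Removing finitely many points does not disconnect a
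connected surface.  Hence $\Gamma\setminus\Gamma(\R)$ has two components,
which are interchanged by conjugation.  Their closures are homeomorphic
orientable surfaces with one boundary circle.  If each has genus $g'$, then
$g=2g'$.

\medskip\noindent\emph{Positive genus requires $n\geq7$.}
The normal form of a real skew tensor gives
\[
 P(s,t)=\omega(v(s),v(t)),\qquad v=(v_1,\ldots,v_{2m}),
\]
where $\omega$ is the standard symplectic form on $\R^{2m}$ and the $v_j$
are linearly independent real sections of $L$.  By Lemma~\ref{lem:F}(i),
they have no common zero, and $v(s)$ determines $X(s)$.  Thus $v$ maps
$\Gamma$ birationally onto a nondegenerate curve of degree $n$ in
$\PP^{2m-1}$.  If $m=1$, then $g=0$.

Suppose that $m=2$.  Let $\beta$ be the symmetric bilinear form on
$\Sym^2\R^4$ with $\beta(w^2,w'^2)=\omega(w,w')^2$.  Write $\R^4$ as an
orthogonal sum of symplectic planes $U_1$ and $U_2$.  Then
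\[
 \Sym^2\R^4=\Sym^2U_1\perp\Sym^2U_2\perp(U_1\otimes U_2),
\]
and the summands have signatures $(1,2)$, $(1,2)$ and $(2,2)$.  So $\beta$
has a positive-definite subspace of dimension four.

Let $W$ be the real span of the vectors $v(s)^2$ with $s\in\Gamma(\R)$.
Since $\beta(v(s)^2,v(t)^2)=B(X(s),X(t))$, the restriction of $\beta$ to $W$
has at most one positive eigenvalue.  Hence $W$ meets the four-dimensional
subspace in dimension at most one, and $\dim W\leq7$.  As $\Gamma(\R)$ is
Zariski dense, $v(\Gamma)$ lies on three independent quadrics.  An
irreducible nonplanar space curve of degree at least four lies on at most
two, because any two of them cut it out as a complete intersection.  Thus
$v(\Gamma)$ is a twisted cubic, and again $g=0$.

If $g>0$, we conclude that $h^0(L)\geq2m\geq6$.  On a curve of positive
genus $h^0(L)\leq n$.  Since $n$ is odd, $n\geq7$.
\end{proof}

\subsection{Curves without a square root}

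We say that nonzero rational functions on a variety are \emph{independent}
if no nonempty product of distinct members is a square in the function
field.

\begin{lemma}\label{lem:nonsquare}
Suppose that $C$ is not a square-chord curve, and let $k\geq1$.  Any set of
at least $6ka^3$ points of $C$ contains points $p_1,\ldots,p_k$ for which
there are $t_1,\ldots,t_k\in\Gamma$ with
\[
 \ord_{t_j}f_{p_j}\ \text{odd},\qquad
 \ord_{t_j}f_{p_i}=0\quad(i<j).
\]
In particular, $f_{p_1},\ldots,f_{p_k}$ are independent on $C$.
\end{lemma}

\begin{proof}
Let $Y$ be the reduced sum of the components of $\dv F$ that have odd
multiplicity.  By Lemmas~\ref{lem:F} and~\ref{lem:root}, $Y$ is nonzero,
contains no fiber, and has degree at most $a$ over each factor.  Call $s$
\emph{bad} if $\{s\}\times\Gamma$ is not transverse to $Y$, or if it meets
$Y$ at a point $(s,t)$ with $e(t)=0$.

The derivative in $t$ of a local equation of $Y$ defines a section of
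$\mathcal O(Y)\otimes\mathrm{pr}_2^*K_\Gamma$ on $Y$.  It is nonzero on each
component, and it vanishes at each non-transverse intersection.  We have
$Y^2\leq2a^2$ by \cite[Exercise~V.1.9]{Har}, so this section has at most
$2a^2+2ga$ zeros.  The second condition holds for at most $a^2$ values of
$s$.  Since $g\leq a^2$, there are at most $5a^3$ bad values.

If $s$ is not bad, then $F(s,\cdot)$ has a zero $t(s)$ of odd order with
$e(t(s))\neq0$.  Choose one place above each of the given points.  Among
these places, select $s_1,\ldots,s_k$ successively so that $s_j$ is not bad
and $F(s_j,\cdot)$ has no zero in common with an earlier $F(s_i,\cdot)$.
Each earlier choice excludes at most $a^2$ places, so the selection is
possible.  By \eqref{eq:F}, the points $p_j=x(s_j)$ and $t_j=t(s_j)$ have
the required properties.  A nonempty product of distinct $f_{p_i}$ has odd
order at $t_j$, where $j$ is the largest index involved.
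\end{proof}

\section{The covering theorem in
\texorpdfstring{$\R^d$}{d-dimensional space}}\label{sec:cover}

In this section $S\subset\R^d$ is an integer distance set of diameter at
most $N$.  Let $k$ be the least positive integer such that
\begin{equation}\label{eq:k}
 M:=2^k\geq2J^d,\qquad\text{where}\quad
 J:=\lceil2k\log_2(4N)\rceil+2.
\end{equation}
Then $k=O_d(\log\log N)$ and $M=(\log N)^{O_d(1)}$.

\subsection{Interpolation by products of distances}

\begin{lemma}\label{lem:interpolation}
Let $V\subset\C^d$ be irreducible, and suppose that $f_{p_1},\ldots,f_{p_k}$
are independent on $V$ for some $p_1,\ldots,p_k\in S$.  Then some polynomial
of degree $(\log N)^{O_d(1)}$ vanishes on $S$ but not on $V$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\ldots,k\}$, put $r_I(x)=\prod_{i\in I}\norm{x-p_i}$.  On
$S$, these $M$ functions take integer values between $0$ and $N^k$.

Sort the points $x\in S\setminus\{p_1,\ldots,p_k\}$ by a nearest point
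$p_i$ and by the integer $j\geq0$ with $2^j\leq\norm{x-p_i}<2^{j+1}$.
Divide each class into $O_d(1)$ parts of diameter at most $2^{j-3}$.  This
gives $O_d(k\log N)$ parts.  Fix a part $S_0$ and a point $x_0\in S_0$.
Then
\[
 \norm{x-x_0}\leq\tfrac18\norm{x_0-p_i}
 \qquad(x\in S_0,\ 1\leq i\leq k).
\]
For $x\in S_0$ and complex $\tau$ with $|\tau|\leq2$, it follows that
\[
 \bigl|f_{p_i}(x_0+\tau(x-x_0))-f_{p_i}(x_0)\bigr|
 \leq\tfrac9{16}f_{p_i}(x_0).
\]
Hence $\tau\mapsto r_I(x_0+\tau(x-x_0))$ extends holomorphically to this
disc, where it is bounded by $(2N)^k$.  Its $m$th Taylor coefficient is a
homogeneous polynomial of degree $m$ in $x-x_0$.  By Cauchy's estimate,
$r_I$ agrees on $S_0$ with a polynomial of degree less than $J$, up to an
error of at most $2^{1-J}(2N)^k$.

Take any $x_1,\ldots,x_M\in S_0$ and form the integer matrix
$R=(r_I(x_l))$.  Its operator norm is at most $(4N)^k$.  The polynomials of
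degree less than $J$ form a space of dimension at most $J^d\leq M/2$.  So
$R$ lies within $2^{1-J}(4N)^k$, in operator norm, of a matrix of rank at
most $M/2$.  Multiplying the singular values and using \eqref{eq:k} gives
\[
 |\det R|\leq\bigl(2^{1-J}(4N)^{2k}\bigr)^{M/2}<1.
\]
Therefore $\det R=0$.  As the points were arbitrary, there is a nontrivial
relation $\sum_Ic_Ir_I=0$ on $S_0$.

The product
\[
 \prod_{\epsilon\in\{\pm1\}^k}\ \sum_Ic_I\prod_{i\in I}\epsilon_i\rho_i
\]
is a polynomial in $\rho_1^2,\ldots,\rho_k^2$.  Substituting $f_{p_i}$ for
$\rho_i^2$ yields a polynomial $G_0$ of degree at most $kM$ that vanishes on
$S_0$.  By independence, the products $\prod_{i\in I}\sqrt{f_{p_i}}$ form a
basis of a field extension of $\C(V)$ of degree $M$.  The restriction of
$G_0$ to $V$ is the norm of a nonzero element of that field, and hence is
nonzero.  Now multiply the polynomials $G_0$ over all parts, and multiply
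the result by $f_{p_1}\cdots f_{p_k}$.
\end{proof}

\subsection{Descent in dimension}

In dimension at least two, the squared distance is never a perfect square.

\begin{lemma}\label{lem:higher}
Let $V$ be a real irreducible variety with $\dim V\geq2$.  If
$p_1,\ldots,p_k$ are distinct smooth real points of $V$, then
$f_{p_1},\ldots,f_{p_k}$ are independent on $V$.
\end{lemma}

\begin{proof}
Consider a product of distinct $f_{p_j}$ that involves $f_{p_i}$.  The other
factors are units in the regular local ring of $V$ at $p_i$.  The initial
form of the product is therefore a nonzero multiple of the restriction of
$Q$ to $T_{p_i}V$.  This tangent space has a real basis, so the restriction
has rank $\dim V\geq2$ and is not the square of a linear form.  Thus the
product is not a square in the local ring.  Since the ring is integrally
closed, it is not a square in $\C(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
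Let $V$ be irreducible, of positive dimension and degree $\delta$, and
suppose that $V$ is not a square-chord curve.  We claim that some polynomial
of degree at most $\delta^3(\log N)^{O_d(1)}$ vanishes on $S\cap V$ but not
on $V$.  Note that any $m$ points can be covered by $m$ hyperplanes not
containing $V$.

If $V$ is not real, use (D2) to find a polynomial that vanishes on the
conjugate variety but not on $V$.  It vanishes at every real point of $V$.

Suppose that $V$ is real and $\dim V\geq2$.  If $S$ contains $k$ smooth
points of $V$, apply Lemmas~\ref{lem:higher} and~\ref{lem:interpolation}.
Otherwise use (D3) and fewer than $k$ hyperplanes.

Suppose that $V$ is a real curve.  If it has only finitely many real points,
then they are all singular and (D3) applies.  Otherwise, either
$|S\cap V|<6k(2\delta)^3$ and we use hyperplanes, or
Lemmas~\ref{lem:nonsquare} and~\ref{lem:interpolation} apply.  The claim
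follows.

Start with $V=\C^d$.  At each stage, replace every variety that is neither a
point nor a square-chord curve by the components of its intersection with
the hypersurface just found.  The varieties continue to cover $S$.  If their
total degree is $\Delta$, then (D1) bounds the total degree at the next
stage by $\Delta^4(\log N)^{O_d(1)}$.  After $d$ stages only points and
square-chord curves remain.
\end{proof}

\section{Integer points on square-chord curves}\label{sec:count}

Let $S$ be non-collinear.  After passing to its affine span, we may choose
affinely independent points $b_0,\ldots,b_d\in S$.  Define
\begin{equation}\label{eq:Phi}
 \Phi(x)=\bigl(f_{b_0}(x),\ldots,f_{b_d}(x)\bigr).
\end{equation}
The functions $1,f_{b_0},\ldots,f_{b_d}$ form a basis of the span of
$1,x_1,\ldots,x_d,Q$.  Hence $\Phi$ is the map $x\mapsto(x,Q(x))$ followed
by an invertible affine transformation.  If $C$ has lifted degree $a$, then
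$\Phi(C)$ is a curve of degree $a$ isomorphic to $C$.  Moreover,
\[
 \Phi(S)\subset\Z^{d+1}\cap[0,N^2]^{d+1}.
\]
If $|S\cap C|>a^2$, then (D1) shows that $\Phi(C)$ coincides with all its
conjugates under $\operatorname{Aut}(\C)$, so it is defined over $\Q$.

We use the following form of the Bombieri--Pila bound, due to Castryck,
Cluckers, Dittmann and Nguyen \cite[Theorem~3]{CCDN}: an integral affine
curve of degree $a$ in $\mathbb A^m_\Q$ has
$O_m(a^3H^{1/a}(\log H+a))$ integer points in $[-H,H]^m$.  It gives
\begin{equation}\label{eq:BP}
 |S\cap C|=O_d\bigl(a^3N^{2/a}(\log N+a)\bigr).
\end{equation}

\subsection{Rational curves}

The next lemma rests on the classical reduction of integer points on
rational curves to a divisibility problem.  We include the proof because we
need a bound that is uniform in the curve.

\begin{lemma}\label{lem:divisor}
Let $Y\subset\C^m$ be an irreducible curve of genus zero and degree $a$ with
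at least two places at infinity.  For large $H$, it contains at most
$H^{O_{a,m}(1/\log\log H)}$ integer points of $[-H,H]^m$.
\end{lemma}

\begin{proof}
All implied constants depend only on $a$ and $m$.  We may ignore singular
points and assume that there are $K=a^2+3$ smooth integer points
$y_1,\ldots,y_K$ in the box.

Consider binary forms $E,G_1,\ldots,G_m$ of degree $a$, without a common
zero, subject to the following conditions.  The map
$\phi=(G_1/E,\ldots,G_m/E)$ is birational onto a curve through all the
$y_j$; the fibers over $y_1,y_2,y_3$ are the single points $(1:0)$, $(0:1)$,
$(1:1)$; and $E(1,0)=1$.  A parametrization of $Y$ supplies such forms.  For
any $K$ distinct points there is at most one solution, since (D1) determines
the image curve and three points determine its parametrization.

These conditions are first-order statements over $\Q$.  By quantifier
elimination, the coefficients of the forms are constructible functions of
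$y_1,\ldots,y_K$, defined over $\Q$ and depending only on $a$ and $m$.  In
characteristic zero such a function is given piecewise by finitely many
rational functions over $\Q$ \cite[Section~3.2]{Marker}.  After clearing
denominators, our forms therefore have integer coefficients of size
$H^{O(1)}$, and $c:=E(1,0)\neq0$.

Some combination $G$ of the $G_i$ with bounded integer coefficients is
coprime to $E$.  Their resultant $D$ is a nonzero integer of size
$H^{O(1)}$, and there are identities
\begin{equation}\label{eq:resultant}
 Du^{2a-1}=U_1E+V_1G,\qquad Dw^{2a-1}=U_2E+V_2G,
\end{equation}
where the $U_i,V_i\in\Z[u,w]$ are forms of degree $a-1$ with coefficients of
size $H^{O(1)}$.  A smooth integer point in the box has a unique preimage
under $\phi$, which is therefore rational.  Write it as $(u:w)$ with coprime
integers $u,w$.  Then $G(u,w)/E(u,w)$ is an integer of size $O(H)$.  By
\eqref{eq:resultant}, $E(u,w)$ divides $D$, and consequently
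$|u|,|w|\leq H^{O(1)}$.

Write $E=c\prod_j(u-\theta_jw)$.  The roots correspond to the places at
infinity, so we may assume $\theta_1\neq\theta_2$.  The numbers
$\gamma_j=c(u-\theta_jw)$ are algebraic integers in the splitting field of
$E$, which has bounded degree, and they divide $c^{a-1}D$.  By the divisor
bound, there are $H^{O(1/\log\log H)}$ possibilities for each ideal
$(\gamma_j)$.

All conjugates of $\gamma_j$ have modulus at most $H^{O(1)}$.  Since the
norm is a nonzero integer, they also have modulus at least $H^{-O(1)}$.  Two
such generators of one ideal differ by a unit whose logarithmic embedding
has size $O(\log H)$.  In a field of bounded degree, Northcott's theorem
bounds the number of roots of unity from above and the minimum of the unit
lattice from below.  Hence there are $(\log H)^{O(1)}$ such units.  Finally,
$\gamma_1$ and $\gamma_2$ determine $u$ and $w$.
\end{proof}

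\begin{proposition}\label{prop:rational}
If $C$ is a square-chord curve of genus zero and lifted degree $a$, then
\[
 |S\cap C|\leq N^{O_{a,d}(1/\log\log N)}.
\]
\end{proposition}

\begin{proof}
If $C$ has at least two places at infinity, apply Lemma~\ref{lem:divisor} to
$\Phi(C)$.  Otherwise its one place at infinity is real, and $C$ has a real
polynomial parametrization $x(t)$.  By Lemma~\ref{lem:root},
$\norm{x(t)-x(s)}^2=p(t,s)^2$ for a real polynomial $p$.

The leading coefficient of $p^2$ in $t$ does not depend on $s$, so neither
does that of $p$.  We may assume that it is positive.  For fixed $s$ and
large $t$, the triangle inequality gives
\[
 |p(t,s)-p(t,0)|\leq\norm{x(s)-x(0)}.
\]
A bounded polynomial in $t$ is constant.  Since $p(s,s)=0$, it follows that
$p(t,s)=p(t,0)-p(s,0)$.  Thus $x(\R)$ is isometric to a subset of $\R$, and
$C$ is a line.

For a line we use the argument of Kurz and Wassermann \cite{KW}.  We may
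assume that $S\cap C$ contains points $b,b'$ at distance $D\geq1$.  Choose
$y\in S\setminus C$, and let $h>0$ be its distance from $C$.  The number
$m=2(y-b)\cdot(b'-b)$ is an integer, by polarization.  If $x\in S\cap C$
equals $b+t(b'-b)/D$, then $t$ and $r=\norm{x-y}$ are integers, and
\[
 (2Dr-2Dt+m)(2Dr+2Dt-m)=4D^2h^2.
\]
The right side is a fixed positive integer not exceeding $4N^4$.  Each of
its factorizations determines at most one $t$, and the divisor bound
finishes the proof.
\end{proof}

\subsection{Proofs of the size bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cover}, it suffices to bound $|S\cap C|$ for a
square-chord curve $C$ of lifted degree $a\leq(\log N)^{O_d(1)}$.  If
$a\geq14$, then \eqref{eq:BP} gives $N^{1/7}(\log N)^{O_d(1)}$.  If $a<14$,
then $C$ has genus zero by Theorem~\ref{thm:genus}, and
Proposition~\ref{prop:rational} gives $N^{O_d(1/\log\log N)}$.
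\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
Fix $\varepsilon>0$ and again apply Theorem~\ref{thm:cover}.  By
\eqref{eq:BP}, the curves with $a\geq2/\varepsilon$ contribute at most
$N^\varepsilon(\log N)^{O_d(1)}$ points.  The other curves have bounded
degree, and none has genus one, by Theorem~\ref{thm:genus}.  In genus zero,
use Proposition~\ref{prop:rational}.  In genus at least two, either
$|S\cap C|\leq a^2$, or $\Phi(C)$ is defined over $\Q$ and the hypothesis
gives $|S\cap C|=O_\varepsilon(1)$.
\end{proof}

\section{Infinite sets and harmonic examples}\label{sec:consequences}

\subsection{Infinite rational distance sets}

We combine ramified double covers with Faltings' theorem \cite{Fal}, as
Solymosi and de Zeeuw do in the plane \cite{SdZ}.

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Let $S\subset C$ be the infinite set.  Pass to its affine span and define
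$\Phi$ by \eqref{eq:Phi}.  An irreducible curve with infinitely many
rational points is defined over $\Q$, and by Faltings' theorem its genus is
at most one.

If $C$ is not a square-chord curve, choose $p_1,\ldots,p_5\in S$ by
Lemma~\ref{lem:nonsquare}.  The curve
\[
 C'=\{(\Phi(x),\rho_1,\ldots,\rho_5):x\in C,\ \rho_i^2=f_{p_i}(x)\}
\]
is irreducible and has infinitely many rational points.  It is a Galois
cover of $C$ of degree $32$, ramified above the five distinct places $t_j$.
The Riemann--Hurwitz formula gives $2g(C')-2\geq-2\cdot32+5\cdot16>0$, a
contradiction.  Thus $C$ is a square-chord curve.  Its genus is even, and it
is at most one because $\Phi(C)$ has infinitely many rational points.
\end{proof}

\subsection{Large sets on harmonic curves}

For $d\geq4$, lines and circles would not suffice in
Theorem~\ref{thm:cover}.  To see this, we transfer the circle construction
of Harborth, Kemnitz and M\"oller \cite{HKM} to Qiu's curves.

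\begin{proposition}\label{prop:lower}
Let $d$ be even.  For large $N$, there is an integer distance set in $\R^d$
of diameter at most $N$, with at least $N^{c_d/\log\log N}$ points, any
$d+1$ of which are affinely independent.  Here $c_d>0$.
\end{proposition}

\begin{proof}
Put $d=2r$.  By \cite[Section~2]{Qiu}, there are a map
$\Gamma_r:S^1\to\R^{2r}$, a polynomial $P_r\in\Z[x]$ of degree at most $r$,
and $\delta_r>0$ with two properties.  First,
\[
 \norm{\Gamma_r(z)-\Gamma_r(w)}=2|sP_r(c)|
 \qquad(z,w\in S^1\cap\Q(i),\ z\bar w=c+is).
\]
Second, distinct angles $\theta_0,\ldots,\theta_{2r}\in[0,\delta_r]$ give
affinely independent points $\Gamma_r(e^{i\theta_j})$.

Let $D$ be the product of the first $l$ primes congruent to $1$ modulo $4$,
so that $\log D=O(l\log l)$.  There are $4\cdot2^l$ Gaussian integers of
norm $D$.  Some sector of angle $\delta_r$ contains at least $c\,2^l$ of
them, with $c=c(r)>0$.  Let $\alpha_0$ be the first one in that sector.  As
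$\alpha$ runs over the sector, take the points
$D^{r+1}\Gamma_r(\alpha\bar\alpha_0/D)$.  For any two of them,
$z\bar w\in D^{-1}\Z[i]$, so their distance is an integer of size
$O_r(D^{r+1})$.  We may take $l$ to be a small constant multiple of
$\log N/\log\log N$.
\end{proof}

\section{Genus two and limitations}\label{sec:limits}

\subsection{A square-chord curve of genus two}

The bound in Theorem~\ref{thm:genus} is attained.  We start with a positive
square decomposition from which one frequency is missing.  It describes a
rational curve with two cusps, which we then smooth.

\begin{proposition}\label{prop:genus-two}
There is a square-chord curve in $\R^{11}$ of genus two and lifted degree
$14$.
\end{proposition}

\begin{proof}
Repeated use of $\sin(x+y)\sin(x-y)=\sin^2x-\sin^2y$ gives
\begin{equation}\label{eq:seven}
 \begin{aligned}
 (40\sin\theta+10\sin3\theta+\sin7\theta)^2
 ={}&800\sin^2\theta+780\sin^22\theta+20\sin^23\theta\\
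 &+80\sin^24\theta+20\sin^25\theta+\sin^27\theta.
 \end{aligned}
\end{equation}
For small real $\tau$, let $Y_\tau$ be the completion in $\PP(1,1,3)$ of
$y^2=(x^2+1)^3+\tau$.  For $\tau\neq0$ it is smooth of genus two, while
$Y_0$ is rational with two conjugate ordinary cusps.  Choose a coordinate
$z$ on the normalization of $Y_0$ that places the cusps at $0$ and $\infty$
and the real points at $z=e^{i\varphi}$.

Let $D_0$ be the divisor $z^7=1$.  A function is regular at a cusp exactly
when it is regular on the normalization and has zero derivative there.
Hence $H^0(D_0)$ and $H^0(2D_0)$ have the bases
\[
 \frac{z^j}{z^7-1}\quad(0\leq j\leq7,\ j\neq1,6),\qquad
 \frac{z^j}{(z^7-1)^2}\quad(0\leq j\leq14,\ j\neq1,13).
\]
With $\theta=(\varphi-\varphi')/2$, the function
\[
 P_0=\frac{40\sin\theta+10\sin3\theta+\sin7\theta}
 {\sin(7\varphi/2)\sin(7\varphi'/2)}
\]
is therefore a real skew tensor in $H^0(D_0)^{\otimes2}$.  By
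\eqref{eq:seven}, the numerator of $P_0^2$ is a positive constant minus a
positive combination of the functions $\cos j(\varphi-\varphi')$ with
$j\in\{1,2,3,4,5,7\}$.  Thus $P_0^2$ is a nondegenerate form of signature
$(1,12)$ on the dual of $H^0(2D_0)$.

Move the seven smooth real points of $D_0$ to obtain real divisors $D_\tau$
on $Y_\tau$.  Their degree exceeds two, so $H^1$ vanishes.  The spaces
$H^0(D_\tau)$ and $H^0(2D_\tau)$ thus form real vector bundles, on which
multiplication is continuous.  Extend $P_0$ to a continuous family of real
skew tensors $P_\tau$.  For small $\tau\neq0$, the form $P_\tau^2$ still has
signature $(1,12)$, so it can be identified with $B$ for $d=11$.

The system $|2D_\tau|$ gives an embedding $X:Y_\tau\to\PP^{12}$ of degree
$14$ with $B(X(s),X(t))=P_\tau(s,t)^2$.  Since $P_\tau$ is skew, the image
lies on the isotropic quadric of $B$.  In the chart $\xi_0=1$ it is
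therefore the lift of a curve in $\C^{11}$.  This curve has infinitely many
real points, and it is a square-chord curve by Lemma~\ref{lem:root}.
\end{proof}

\subsection{Limits of the method}

\paragraph{The exponent $1/7$.}
The only power of $N$ in our proof comes from applying \eqref{eq:BP} to
square-chord curves of even genus at least two.  To remove it, one would
need a bound $H^{o(1)}$ for the integer points of height at most $H$ on
these curves, uniformly in their coefficients.  We know no such bound
without the hypothesis of Theorem~\ref{thm:conditional}.

\paragraph{Curves of large degree.}
We have not shown that the degree of a square-chord curve in $\R^d$ is
bounded in terms of $d$.  For this reason
Theorem~\ref{thm:conditional} gives $N^{o(1)}$, rather than a bound of the
form $N^{O_d(1/\log\log N)}$ matching Proposition~\ref{prop:lower}.

\paragraph{Near-integer distances.}
Theorem~\ref{thm:extremal} shows that integer distance sets cannot supply
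the superlinear examples sought in \cite{GM}.  It does not decide the
question of Erd\H{o}s and S\'ark\"ozy itself, because
Lemma~\ref{lem:interpolation} requires the distances to be exactly integral.

\end{document}
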